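\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\as}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\lVert #1\rVert}

\begin{document}

\title{Truncations and the characterization of subcriticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Schmidt's characterization of
subcriticality for closed forms with the first Beurling-Deny criterion. The
nine conditions are joined in one cycle, whose substantial steps are
elementary truncation estimates.
\end{abstract}

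\maketitle

\section{Introduction}

Consider a nonnegative closed quadratic form $q$ on $L^2(X,\mu)$ with
$q(|f|)\le q(f)$ for all $f$. One calls $q$ \emph{subcritical} if
\begin{equation}\label{eq:hardy}
 \int_X f^2w\,d\mu\le q(f),\qquad f\in D(q), \tag{H}
\end{equation}
for some strictly positive $w$. Schmidt \cite[Theorem~5.2]{Sch} characterized
this property by eight further conditions, which involve the Green operator
$G$, excessive functions and two extensions $q_e$ and $q^+$ of $q$. His theorem
unifies the transience criteria for Dirichlet forms \cite{FOT,Fit} and their
analogues for Schr\"odinger forms \cite{KPP,TU}. The purpose of this note is to
give a simpler proof, see Theorem~\ref{thm:main}.

The argument in \cite{Sch} is the only one we know for the full statement. It
passes through very weak and weak Hardy inequalities, Ouhabaz' invariance
criterion, changes of the reference measure, and two extensions of the
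resolvent to $D(q_e)$, which have to be identified with each other. For
\eqref{eq:hardy} itself it combines a ground state inequality, an $h$-transform
and the algebra property of Dirichlet forms. Already the construction of $q_e$
requires a perturbation of $q$ that has an excessive function.

We need none of these tools. Instead we estimate the energy of four
truncations.
\begin{itemize}
 \item The functions $(v-tf_n)_+$ show that $q$ is closable with respect to
 local convergence in measure, so that $q_e$ exists (Lemma~\ref{lem:closable}).
 \item For a minimizing sequence $(u_n)$ of $q(u)+\int e^{-u}\,dm$, where $m$ is
 a probability measure, comparison with $u_n\vee f$ produces an excessive
 function $h$ (Lemma~\ref{lem:excessive}).
 \item The functions $(\varepsilon Gg)\wedge h$ control the set where $Gg$ is
 infinite (Lemma~\ref{lem:green}).
 \item The energies of $(f-k\delta G_\alpha g)_+$, $k=0,1,\dots$, form a
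 telescoping sum, which gives \eqref{eq:hardy} with $w=g/Gg$
 (Proposition~\ref{prop:hardy}).
\end{itemize}
Together with Ancona's lemma on the absolute value, which we also prove, these
estimates reduce each implication to a few lines. Beyond measure theory and the
basic theory of closed forms and their resolvents, we use only the Banach-Saks
theorem and the closed graph theorem.

Two points in the formulation of \cite{Sch} need care. The definition of $q^+$
requires an infimum over approximating sequences. Moreover, condition (vi),
which concerns all strictly positive excessive functions, must include the
existence of such a function. Both readings are the ones used in the proof in
\cite{Sch}, and we show by examples that they are necessary. The second example,
Proposition~\ref{prop:example}, is a form without a strictly positive excessive
function, whose existence was left open in \cite{Sch}.
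Appendix~\ref{app} gives a short proof of the theorem on kernel operators
\cite[Theorem~A.1]{Sch}, which is independent of the rest.

\section{Preliminaries}

\subsection{Function spaces and forms}

We work on a $\sigma$-finite measure space $(X,\mu)$ with $\mu\neq0$ and fix a
probability measure $m=\rho\mu$ with $\rho>0$. Relations between functions are
meant almost everywhere; in particular, $f>0$ means strict positivity a.e. The
real-valued measurable functions form the space $L^0$, and the
$[0,\infty]$-valued ones form the cone $L^+$. Both carry the metrizable topology
of local convergence in measure: $f_n\to f$ if every subsequence has a further
subsequence tending to $f$ a.e. With this topology $L^0$ is an $F$-space, that
is, a topological vector space with a complete translation invariant metric. We
write $L^2=L^2(X,\mu)$ and denote its inner product by $\as{\cdot,\cdot}$.

The two theorems from functional analysis are used in the following form. A
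weakly convergent sequence in a Hilbert space has a subsequence whose Ces\`aro
means converge in norm to the weak limit (Banach-Saks). A linear map between
$F$-spaces with closed graph is continuous \cite[Theorem~2.15]{Rud}.

Throughout, $q\colon L^2\to[0,\infty]$ is a quadratic form with dense domain
$D(q)=\{q<\infty\}$. We assume that $q$ is closed, equivalently lower
semicontinuous on $L^2$, and that it satisfies the \emph{first Beurling-Deny
criterion} $q(|f|)\le q(f)$. For $f,g\in D(q)$ we then have
\begin{gather}
 q(f_+)\le q(f_+,f),\label{eq:plus}\\
 q(f\wedge g)+q(f\vee g)\le q(f)+q(g).\label{eq:lattice}
\end{gather}
Indeed, $4q(f_+,f_-)=q(|f|)-q(f)\le0$, and the left side of \eqref{eq:lattice}
equals $\frac12q(f+g)+\frac12q(|f-g|)$. The case $g=0$ gives
$q(f_\pm)\le q(f)$.

We also fix a function $\varphi\in D(q)$ with $\varphi>0$. To obtain one, choose
$f_n\in D(q)$ with $f_n\to\rho^{1/2}$ a.e.\ and let $\varphi=\sum_nc_n|f_n|$,
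with $c_n>0$ so small that the series converges in the form norm.

\subsection{The Green operator}

For $\alpha>0$ the form $q_\alpha=q+\alpha\av{\cdot}_2^2$ also satisfies
\eqref{eq:plus}. The resolvent $G_\alpha\colon L^2\to D(q)$ is determined by
\[
 q_\alpha(G_\alpha g,f)=\as{g,f},\qquad f\in D(q).
\]
It preserves positivity: if $g\le0$ and $u=G_\alpha g$, then
$q_\alpha(u_+)\le\as{g,u_+}\le0$. For $g\ge 0$ the resolvent identity therefore
shows that $G_\alpha g$ increases as $\alpha$ decreases. As usual, $G_\alpha$ is
extended to $L^+$ by monotone approximation, and the \emph{Green operator} is
$Gg=\lim_{\alpha\to0+}G_\alpha g$. Thus, for $g\in L^+$,
\begin{equation}\label{eq:green}
 G_{1/n}g_n\nearrow Gg,\qquad\text{where } g_n=g\wedge n\varphi\in L^2.
\end{equation}
If $g>0$, then $Gg>0$, because $\alpha G_\alpha g_1\to g_1$ in $L^2$ as
$\alpha\to\infty$.

\section{Extended forms and excessive functions}

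\subsection{Construction of $q_e$ and $q^+$}

Let $H$ be the Hilbert space completion of $(D(q)/\ker q,q)$ and let
$J\colon D(q)\to H$ be the canonical map, so that $q(f,g)=(Jf,Jg)_H$.

\begin{lemma}[Closability]\label{lem:closable}
 If $\sup_nq(f_n)<\infty$ and $f_n\to0$ in $L^0$, then $Jf_n\to0$ weakly in $H$.
\end{lemma}

\begin{proof}
 Treating positive and negative parts separately, we may assume $f_n\ge0$. By
 weak compactness we may also assume that $Jf_n$ converges weakly to some $a$,
 and we have to show $a=0$. Put $C=\sup_nq(f_n)$. For $0\le v\in D(q)$ and
 $t>0$, dominated convergence gives $(v-tf_n)_+\to v$ in $L^2$. Hence
 \[
  q(v)\le\liminf_{n\to\infty}q((v-tf_n)_+)\le\liminf_{n\to\infty}q(v-tf_n)
  \le q(v)-2t(Jv,a)_H+t^2C.
 \]
 As $t>0$ is arbitrary, $(Jv,a)_H\le0$. Choosing $v=f_n$ and letting
 $n\to\infty$ gives $\av{a}_H^2\le0$.
\end{proof}

By the lemma, the closure of the graph of $J$ in $L^0\times H$ contains no point
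$(0,a)$ with $a\ne0$. It is therefore the graph of a closed linear operator,
which we again denote by $J$.

\begin{definition}[Extended form]
 We write $D(q_e)$ for the domain of this operator and set
 $q_e(f)=\av{Jf}_H^2$ on $D(q_e)$ and $q_e=\infty$ on the rest of $L^0$.
\end{definition}

This is the usual extended form: $f\in D(q_e)$ exactly when $f$ is the
$L^0$-limit of a $q$-Cauchy sequence $(f_n)$, and then $q_e(f)=\lim_nq(f_n)$.

\begin{proposition}\label{prop:extended}
 Let $f_n\in D(q_e)$ and suppose $f_n\to f$ in $L^0$.
 \begin{enumerate}[(a)]
  \item If $\sup_nq_e(f_n)<\infty$, then $f\in D(q_e)$ and $Jf_n\to Jf$ weakly.
  Consequently, $q_e$ is lower semicontinuous on $L^0$ and satisfies the first
  Beurling-Deny criterion.
  \item If $q_e(f_n-f)\to0$, then $q_e(|f_n|-|f|)\to0$.
 \end{enumerate}
\end{proposition}

\begin{proof}
 (a): Every subsequence has a further subsequence along which $f_n\to f$ a.e.,
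 $Jf_n\to a$ weakly for some $a$, and the Ces\`aro means of $Jf_n$ tend to $a$
 in norm. The Ces\`aro means of $f_n$ still tend to $f$ a.e. Since $J$ is closed,
 $f\in D(q_e)$ and $a=Jf$. This gives weak convergence and hence lower
 semicontinuity. If $(v_n)$ is $q$-Cauchy with $L^0$-limit $v$, it follows that
 $q_e(|v|)\le\liminf_nq(|v_n|)\le q_e(v)$.

 (b): By (a), $J|f_n|\to J|f|$ weakly and $\limsup_nq_e(|f_n|)\le q_e(f)$. If
 $f\ge0$ or $f\le0$, then $q_e(f)=q_e(|f|)$, so the convergence holds in norm.
 For general $f$ we use the identity
 \[
  |f_n|=|f_n-f_+|+|f_n+f_-|-|f_n-f|,
 \]
 which is evident on $\{f\ge0\}$ and on $\{f<0\}$. The three sequences inside
 the absolute values on the right tend to $-f_-$, $f_+$ and $0$. The first case
 applies to each, so $J|f_n|\to Jf_-+Jf_+=J|f|$ in norm.
\end{proof}

\begin{remark}
 The existence of $q_e$ is due to Schmuland \cite{Schmu2}. A shorter proof by
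 means of excessive functions is given in \cite[Proposition~3.6]{Sch} and adapted
 to nonlinear Dirichlet forms in \cite{SZ}. Expanding $q(v-tf_n)$ is a known way
 to pass from lower semicontinuity to weak convergence, cf.\
 \cite[Lemma~A.5]{Sch2}. The point of Lemma~\ref{lem:closable} is that, after
 taking positive parts, semicontinuity on $L^2$ suffices. The argument for (a) is
 standard, see \cite[Lemma~2]{Schmu1} and \cite[Section~2]{Kaj}. Part (b) is
 Ancona's lemma \cite[Proposition~4]{Anc}, and like him we obtain it from weak
 convergence.
\end{remark}

For $u\in L^+$ let $q^+(u)$ be the infimum of $\lim_nq_e(u_n)$ over all
nonnegative $q_e$-Cauchy sequences with $u_n\to u$ in $L^+$, where
$\inf\emptyset=\infty$. Only the kernel of $q^+$ matters below. Since $L^+$ is
metrizable,
\begin{equation}\label{eq:kernel}
 u\in\ker q^+\iff\text{there are }0\le u_n\in D(q_e)\text{ with }
 u_n\to u\text{ in }L^+\text{ and }q_e(u_n)\to0.
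\end{equation}

\begin{remark}
 In \cite{Sch} the infimum is omitted, and the kernel is used in the form
 \eqref{eq:kernel}. The limit can depend on the sequence if $u$ takes the value
 $\infty$. For $q(f)=(f(1)-f(2))^2$ on two points, compare $u_n=(n,n)$ with
 $u_n=(n,n+1)$.
\end{remark}

\subsection{Excessive functions and finiteness of the Green operator}

A nonnegative $h\in L^0$ is \emph{excessive} if $q(f\wedge h)\le q(f)$ for every
$f\in D(q)$.

\begin{lemma}\label{lem:excessive}
 If $\ker q^+=\{0\}$, then $D(q_e)$ contains a strictly positive excessive
 function.
\end{lemma}

\begin{proof}
 On the convex set $K=\{u\in D(q)\mid u\ge\varphi\}$ consider
 \[
  E(u)=q(u)+\int_Xe^{-u}\,dm,
 \]
 and choose $u_n\in K$ with $E(u_n)\to c=\inf_KE$. For $u,v\in K$ we have
 \[
  \tfrac12q(u-v)+\int_X\bigl(e^{-u/2}-e^{-v/2}\bigr)^2dm
  =E(u)+E(v)-2E\bigl(\tfrac{u+v}2\bigr)\le E(u)+E(v)-2c.
 \]
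 Thus $(u_n)$ is $q$-Cauchy and $(e^{-u_n/2})$ is Cauchy in $L^2(X,m)$. After
 passing to a subsequence, $u_n\to h$ a.e.\ for some $h\in L^+$ with
 $h\ge\varphi$. Now
 \[
  \lim_{k\to\infty}\lim_{n\to\infty}u_n/k=\infty\cdot1_{\{h=\infty\}}
  \quad\text{in }L^+,\qquad q(u_n/k)\le k^{-2}\sup_jq(u_j).
 \]
 A diagonal sequence and \eqref{eq:kernel} show
 $\infty\cdot1_{\{h=\infty\}}\in\ker q^+$. Hence $h$ is finite, and so
 $h\in D(q_e)$.

 Let $f\in D(q)$. Since $u_n\vee f\in K$ and $e^{-(u_n\vee f)}\le e^{-u_n}$,
 inequality \eqref{eq:lattice} gives
 \[
  c+q(u_n\wedge f)\le E(u_n\vee f)+q(u_n\wedge f)\le E(u_n)+q(f).
 \]
 As $|u_n\wedge f|\le|f|$, we have $u_n\wedge f\to h\wedge f$ in $L^2$. Lower
 semicontinuity yields $q(h\wedge f)\le q(f)$.
\end{proof}

\begin{lemma}\label{lem:green}
 If $h$ is excessive and $g\in L^+$ satisfies $\int_Xgh\,d\mu<\infty$, then
 $h1_{\{Gg=\infty\}}\in\ker q_e$.
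\end{lemma}

\begin{proof}
 For $\varepsilon>0$ and $g_n$ as in \eqref{eq:green} put
 $u=\varepsilon G_{1/n}g_n$ and $v=u\wedge h\in D(q)$. For $s>0$ we have
 $(v+s(u-v))\wedge h=v$, hence $q(v)\le q(v+s(u-v))$. Differentiating at $s=0$
 gives $q(v,u-v)\ge0$. Therefore
 \[
  q(v)\le q(u,v)\le q_{1/n}(u,v)=\varepsilon\as{g_n,v}
  \le\varepsilon\int_Xgh\,d\mu.
 \]
 As $n\to\infty$, the function $v$ tends a.e.\ to $(\varepsilon Gg)\wedge h$,
 which in turn tends to $h1_{\{Gg=\infty\}}$ as $\varepsilon\to0$. The claim
 follows from the lower semicontinuity of $q_e$.
\end{proof}

\begin{remark}
 Obstacle problems are a classical source of excessive functions. In \cite{Sch}
 one is solved after $D(q_e)$ has been shown to be complete. Here the exponential
 term forces pointwise convergence without completeness. This use of strict
 convexity is borrowed from Delbaen and Schachermayer \cite[Lemma~A1.1]{DS}. The
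 estimate in Lemma~\ref{lem:green} is the familiar energy bound for truncated
 solutions of elliptic equations with $L^1$ data, see e.g.\ \cite{BG}, with $h$
 in place of a constant level.
\end{remark}

\section{A Hardy inequality by telescoping}

\begin{proposition}[Hardy inequality]\label{prop:hardy}
 If $0<g\in L^0$ and $Gg<\infty$, then
 \[
  \int_Xf^2\frac g{Gg}\,d\mu\le q(f),\qquad f\in D(q).
 \]
\end{proposition}

\begin{proof}
 We may assume $f\ge0$. Fix $n$ and $\delta>0$, and put $Q=q_{1/n}$,
 $u=G_{1/n}g_n$ and $f_k=(f-k\delta u)_+$ for $k\ge0$. Since $u\ge0$, we have
 $f_k=(f_{k-1}-\delta u)_+$ for $k\ge1$. By \eqref{eq:plus} and the
 Cauchy-Schwarz inequality,
 \[
  Q(f_k)\le Q(f_k,f_{k-1}-\delta u)
  \le\tfrac12Q(f_k)+\tfrac12Q(f_{k-1})-\delta\as{g_n,f_k}.
 \]
 In other words, $2\delta\as{g_n,f_k}\le Q(f_{k-1})-Q(f_k)$. Summing over $k$ and
 using $u\le Gg$, we find
 \[
  \int_Xg_n\cdot2\delta\sum_{k=1}^\infty(f-k\delta\,Gg)_+\,d\mu
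  \le q(f)+\frac1n\av{f}_2^2.
 \]
 Let $n\to\infty$ and then $\delta\to0$. The Riemann sums converge pointwise to
 $2\int_0^\infty(f-t\,Gg)_+\,dt=f^2/Gg$, so Fatou's lemma finishes the proof.
\end{proof}

\begin{remark}
 The weight $g/Gg$ is known, see \cite{Fit} for Dirichlet forms and
 \cite[Corollary~4.6]{Sch} for the present setting. The customary proof tests the
 equation for $u$ with $f^2/u$, and one has to show that this quotient lies in
 the form domain. We test with its layers $(f-tu)_+$, which lie there
 automatically. Summing energy estimates over levels is in the spirit of Maz'ya's
 truncation method \cite{Maz}.
\end{remark}

\section{Subcriticality}

We keep the numbering of the conditions in \cite[Theorem~5.2]{Sch}.

\begin{theorem}[Schmidt]\label{thm:main}
 For a densely defined closed quadratic form $q\colon L^2\to[0,\infty]$ with the
 first Beurling-Deny criterion, each of the conditions below implies all the
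 others.
 \begin{enumerate}[(i)]
  \item $q$ is subcritical, i.e., \eqref{eq:hardy} holds for some $0<w\in L^0$.
  \item Some $0<g\in L^0$ satisfies $\int_X|f|g\,d\mu\le q(f)^{1/2}$ for all
  $f\in D(q)$.
  \item $\ker q^+=\{0\}$.
  \item $\ker q_e=\{0\}$, and $D(q_e)$ contains a strictly positive excessive
  function.
  \item $Gg<\infty$ for some $0<g\in L^0$.
  \item Strictly positive excessive functions exist, and for each such function
  $h$ we have $Gg<\infty$ whenever $0\le g\in L^1(X,h\mu)$.
  \item $\ker q_e=\{0\}$, $q\ne0$, and $f\mapsto|f|$ is continuous on
  $(D(q_e),q_e)$.
  \item The inclusion of $(D(q_e),q_e)$ into $L^0$ is continuous.
  \item $(D(q_e),q_e)$ is a Hilbert space.
 \end{enumerate}
\end{theorem}

\begin{proof}
 (i) $\Rightarrow$ (ii): Take $g=(w\rho)^{1/2}$ and apply the Cauchy-Schwarz
 inequality.

 (ii) $\Rightarrow$ (ix): By Fatou's lemma the inequality extends to $D(q_e)$.
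 Hence $\ker q_e=\{0\}$, and a $q_e$-Cauchy sequence $(f_n)$ converges in
 $L^1(X,g\mu)$, thus in $L^0$, to some $f$. Since $(Jf_n)$ converges in $H$ and
 $J$ is closed, $f\in D(q_e)$ and $q_e(f_n-f)\to0$.

 (ix) $\Rightarrow$ (viii): If $f_n\to f$ with respect to $q_e$ and $f_n\to f'$
 in $L^0$, then $Jf'=Jf$ because $J$ is closed, and so $f'=f$. The closed graph
 theorem applies.

 (viii) $\Rightarrow$ (vii): Since $L^0$ is Hausdorff, $\ker q_e=\{0\}$. In
 particular, $q(\varphi)>0$. The continuity of the absolute value follows from
 Proposition~\ref{prop:extended}(b).

 (vii) $\Rightarrow$ (iii): Let $u\in\ker q^+$ and choose $(u_n)$ as in
 \eqref{eq:kernel}. The functions
 $u_n\wedge\varphi=\frac12(u_n+\varphi-|u_n-\varphi|)$ tend to $0$ with respect
 to $q_e$ by (vii), and to $u\wedge\varphi$ in $L^0$. Hence
 $u\wedge\varphi\in\ker q_e=\{0\}$, which means $u=0$.

 (iii) $\Rightarrow$ (iv): If $q_e(f)=0$, then $q_e(|f|)=0$, so
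 $|f|\in\ker q^+$ and $f=0$. Lemma~\ref{lem:excessive} provides the excessive
 function.

 (iv) $\Rightarrow$ (vi): Existence is part of (iv). For any $h$ and $g$ as in
 (vi), Lemma~\ref{lem:green} gives $h1_{\{Gg=\infty\}}=0$, that is, $Gg<\infty$.

 (vi) $\Rightarrow$ (v): Take $g=\rho/h$.

 (v) $\Rightarrow$ (i): By Proposition~\ref{prop:hardy} we can take $w=g/Gg$.
\end{proof}

\begin{remark}[Earlier work]
 For Dirichlet forms most of the equivalences are classical, see
 \cite[Sections~1.5 and~1.6]{FOT}. Conditions (iii) and (vii) were introduced in
 \cite{Sch}. We follow that paper in using the Cauchy-Schwarz inequality for (i)
 $\Rightarrow$ (ii), the closed graph theorem for (ix) $\Rightarrow$ (viii) and
 Ancona's lemma for (viii) $\Rightarrow$ (vii). The scaling that isolates
 $\{h=\infty\}$ in Lemma~\ref{lem:excessive} comes from
 \cite[Lemma~3.9]{Sch}. A criticality theory for nonlinear Dirichlet forms is
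 developed in \cite{SZ}.
\end{remark}

In \cite{Sch} condition (vi) is printed without the existence clause, although
existence is needed there for (vi) $\Rightarrow$ (v). By
Theorem~\ref{thm:main}, the printed condition is necessary for subcriticality,
and it is sufficient whenever it is not vacuous. It is vacuous for the following
form, which violates (iv). So the clause cannot be dropped.

\begin{proposition}\label{prop:example}
 There is a bounded nonnegative quadratic form on $L^2([0,1])$ that satisfies
 the first Beurling-Deny criterion and has no strictly positive excessive
 function.
\end{proposition}

\begin{proof}
 Let $\mu$ be Lebesgue measure. Ornstein \cite{Orn} constructed an invertible
 nonsingular transformation $\tau$ of $[0,1]$ that preserves no $\sigma$-finite
 measure equivalent to $\mu$. Put $Uf=(d(\mu\circ\tau)/d\mu)^{1/2}\,f\circ\tau$.
 This is an order isomorphism of $L^0$ with
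 $\int_A(Uf)^2d\mu=\int_{\tau A}f^2d\mu$ for measurable $A$, and it is unitary on
 $L^2$. Since $U|f|=|Uf|$, the form $q(f)=\av{f-Uf}_2^2$ satisfies the first
 Beurling-Deny criterion.

 Suppose that $h>0$ is excessive and let $v=h\wedge n$. If $0\le\psi\in L^2$
 vanishes on $\{h>n\}$, then $(v+s\psi)\wedge h=v$ for $s>0$, and so
 $0\le q(v,\psi)=\as{2v-Uv-U^{-1}v,\psi}$. Thus $Uv+U^{-1}v\le2h$ on
 $\{h\le n\}$, and $n\to\infty$ gives $Uh+U^{-1}h\le2h$. Applying $U^k$, we see
 that for a.e.\ $x$ the sequence $(U^kh(x))_{k\in\mathbb Z}$ is concave. Being
 positive, it is constant. Hence $Uh=h$, so the $\sigma$-finite measure $h^2\mu$
 is $\tau$-invariant, a contradiction.
\end{proof}

\appendix

\section{Kernel operators and Schep's question}\label{app}

Let $(Y,\nu)$ be a second nonzero $\sigma$-finite measure space and let
$1<p<\infty$. Suppose that $T\colon L^p(X,\mu)\to L^p(Y,\nu)$ is a bounded
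operator with a measurable kernel $k\colon Y\times X\to(0,\infty)$. The formulas
\[
 Tf(y)=\int_Xk(y,x)f(x)\,d\mu(x),\qquad T^*g(x)=\int_Yk(y,x)g(y)\,d\nu(y)
\]
make sense for all $[0,\infty]$-valued measurable functions. Let $\lambda(T)$ be
the infimum of those $\lambda$ for which $T^*(Tf)^{p-1}\le\lambda f^{p-1}$ has a
strictly positive solution $f\in L^p(X,\mu)$. This number is finite, in fact
equal to $\av{T}^p$, see \cite[Theorems~4 and~8]{Schep}. Schep asked what happens
at $\lambda=\lambda(T)$. The following answer is obtained in
\cite[Theorem~A.1]{Sch} from a weak Harnack principle. As there, we take a lower
limit of normalized supersolutions. Normalizing by the median makes the Harnack
principle unnecessary.

\begin{theorem}[Schmidt]
 Some $0<h\in L^0$ satisfies $T^*(Th)^{p-1}\le\lambda(T)h^{p-1}$.
\end{theorem}

\begin{proof}
 Choose positive $\lambda_n\searrow\lambda(T)$ and $0<f_n\in L^p(X,\mu)$ with
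 $T^*(Tf_n)^{p-1}\le\lambda_nf_n^{p-1}$. After scaling, $m(f_n\ge1)\ge1/2$ and
 $m(f_n\le1)\ge1/2$. Put $h=\liminf_nf_n$. Two applications of Fatou's lemma give
 \begin{equation}\label{eq:super}
  T^*(Th)^{p-1}\le\lambda_jh^{p-1}\qquad\text{for every }j.
 \end{equation}
 The set where $f_n\le1$ infinitely often has $m$-measure at least $1/2$, and
 $h\le1$ on it. If $h$ were infinite on a set of positive measure, the left side
 of \eqref{eq:super} would be infinite everywhere. Hence $h<\infty$.

 For each $y$ the finite measure $m$ is absolutely continuous with respect to
 $k(y,\cdot)\mu$. Therefore
 \[
  F(y):=\inf_nTf_n(y)\ge\inf\Bigl\{\int_Ak(y,x)\,d\mu(x)\Bigm|
  m(A)\ge\tfrac12\Bigr\}>0.
 \]
 Since $\lambda_1f_n^{p-1}\ge T^*(F^{p-1})>0$ for all $n$, we obtain $h>0$. Now
 let $j\to\infty$ in \eqref{eq:super}.
\end{proof}

\end{document}
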